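\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Ass}{Ass}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\R}{\mathcal R}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Sally modules and depth of fiber cones]
{Sally modules and depth of fiber cones: a short proof of the
Jayanthan--Verma theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Classification 2020: 13A30, 13H10 (Primary), 13C15, 13D40
(Secondary)}

\begin{abstract}
A short, self-contained proof is given of the theorem of Jayanthan and Verma
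on the depth of fiber cones of ideals with almost minimal multiplicity.
Nakayama's lemma and unique factorization are used to filter a Sally module
by copies of a polynomial ring. The theorem follows from this filtration and
two exact sequences. Sally's conjecture and a formula for a Hilbert series
are recovered as consequences.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(R,\m)$ denotes a Cohen--Macaulay local ring of dimension $d>0$
whose residue field $k$ is infinite, and $I\subseteq K$ are $\m$-primary
ideals. We write $F_K(I)=\bigoplus_{n\ge0}I^n/KI^n$. The two extreme choices
of $K$ give the fiber cone $F(I)=F_\m(I)$ and the associated graded ring
$G(I)=F_I(I)$. Put $\gamma(I)=\depth G(I)$, and let $\lambda$ stand for
length. Fix a minimal reduction $J$ of $I$. Following Jayanthan and Verma
\cite{jv}, $I$ has \emph{almost minimal multiplicity with respect to $K$} if
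$\lambda(KI/KJ)=1$; when $K=\m$ the reference to $K$ is dropped. Their main
theorem \cite[Theorem 4.4]{jv} asserts:
\begin{quote}
\emph{If $d\ge2$, $I$ has almost minimal multiplicity and
$\gamma(I)\ge d-2$, then $\depth F(I)\ge d-1$.}
\end{quote}
The purpose of this paper is to give a simple proof of it. We show in
Theorem \ref{main} that, for every $K$,
\[
\lambda(KI/KJ)=1\quad\Longrightarrow\quad
\depth F_K(I)\ge\min\{d-1,\ \gamma(I)+1\}.
\]

The subject goes back to the conjecture of J.~D.~Sally \cite{s} that
$\gamma(\m)\ge d-1$ when $\lambda(\m^2/J\m)=1$. It was proved by
M.~E.~Rossi and G.~Valla \cite{rv} and by H.-J.~Wang \cite{w}, and extended
to $\m$-primary ideals by Rossi \cite{r}. The proof in \cite{jv} follows
Rossi's method. It descends to dimension two by superficial elements,
computes a Hilbert coefficient from a Ratliff--Rush filtration, and bounds a
reduction number by that coefficient. Rossi and Valla
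\cite[Chapter 5]{rvbook} and C.~D'Cruz \cite[Theorem 4.3]{d} later gave
brief deductions of the theorem. Both rest on Sally's conjecture for filtered
modules \cite[Chapter 4]{rvbook}, whose proof needs the same tools.
J.~Monta\~no \cite{m} extended the theorem beyond $\m$-primary ideals, again
by way of dimension two. The proof below uses none of these tools and no form
of Sally's conjecture. It treats all dimensions at once.

The first ingredient, in Section 2, is to regard $F_K(I)$ as a submodule of
$\bigoplus_n R/KI^n$ with quotient $\bigoplus_n R/I^n$. This part is
standard. The latter module was studied by T.~J.~Puthenpurakal \cite{p}, and
comparisons of depths of this kind appear in Cortadellas--Zarzuela \cite{cz}
and D'Cruz \cite{d}.

The second ingredient, in Section 3, is the module $\bigoplus_n KI^n/KJ^n$,
a variant of the Sally module of W.~V.~Vasconcelos \cite{v}, together with
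the filtration by degrees of generators due to M.~Vaz Pinto \cite{vp}. We
prove that every nonzero factor of this filtration is the polynomial ring
$k[X_1,\dots,X_d]$. The closest earlier arguments we know are those of
T.~T.~Phuong \cite{ph}, who uses unique factorization in this ring for
normal Sally modules of rank one, and of S.~Kumashiro \cite{k}, who obtains
filtrations by copies of it from an equality between Hilbert coefficients.
Our contribution is the induction in Proposition \ref{key}, which produces
the filtration directly from $\lambda(KI/KJ)=1$. The theorem and its
consequences are deduced in Section 4.

\section{Modules over the Rees algebra of a minimal reduction}

Consider the graded rings
\[
B=R[Jt]\ \subseteq\ \R=R[It]\ \subseteq\ T=R[t].
\]
As $J$ is a reduction of $I$, the $B$-module $\R$ is finitely generated. As
$J$ is generated by a regular sequence of length $d$, we have
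$B/JB=G(J)\cong(R/J)[X_1,\dots,X_d]$ by \cite[Theorem 1.1.8]{bh}. Hence
\[
B/KB\cong(R/K)[X_1,\dots,X_d]\quad\text{and}\quad
P:=B/\m B\cong k[X_1,\dots,X_d].
\]

For any $B$-module $M$, finitely generated or not, put
$\grade M=\inf\{i\mid H^i_{B_+}(M)\ne0\}$. In each of $P$, $G(I)$ and
$F_K(I)$, the image of $B_+$ generates an ideal whose radical is the maximal
homogeneous ideal. So for these rings the grade is the usual depth. An exact
sequence $0\to M'\to M\to M''\to0$ gives, by the long exact sequence of
local cohomology,
\begin{align}
\grade M''&\ge\min\{\grade M,\ \grade M'-1\},\label{quot}\\
\grade M'&\ge\min\{\grade M,\ \grade M''+1\}.\label{sub}
\end{align}

\begin{definition}
A $B$-module $M$ is \emph{filtered by} a $B$-module $E$ if it is the union
of a finite or infinite chain $0=M_0\subseteq M_1\subseteq\cdots$ of
submodules with each $M_j/M_{j-1}$ zero or isomorphic to $E$, gradings
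being ignored.
\end{definition}

In this situation
\begin{equation}\label{filt}
\Ass M\subseteq\Ass E\quad\text{and}\quad\grade M\ge\grade E.
\end{equation}
Indeed, both statements hold for each $M_j$ by induction. They pass to the
union because $\Ass M=\bigcup_j\Ass M_j$ and local cohomology commutes with
direct limits.

\begin{lemma}\label{base}
The module $T/\R$ is filtered by $G(I)$, and $T/KB$ is filtered by $P$.
\end{lemma}

\begin{proof}
Let $L$ be $I$ or $J$, and put $L^n=R$ for $n\le0$. The $B$-modules
$U_j=\bigoplus_{n\ge0}L^{n-j}t^n$ increase from $U_0=R[Lt]$ and have union
$T$, and $U_j/U_{j-1}\cong G(L)(-j)$ for $j\ge1$. Thus $T/\R$ is filtered by
$G(I)$, and $T/B$ by $G(J)$. Composition series of $R/J$ and $R/K$ give
finite filtrations of $G(J)$ and $B/KB$ by $P$. Putting these together, we
get a filtration of $T/KB$ by $P$.
\end{proof}

\section{The Sally module of an ideal with almost minimal multiplicity}

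In this section we assume that $\lambda(KI/KJ)=1$. Choose $a\in K$ and
$b\in I$ with $ab\notin KJ$. Then
\begin{equation}\label{ab}
KI=KJ+(ab)\quad\text{and}\quad\m ab\subseteq KJ.
\end{equation}
Put $z=bt\in\R$ and
\[
N=K\R,\qquad N_0=KB,\qquad N_i=N_0+zN_0+\cdots+z^iN_0.
\]
These are finitely generated $B$-modules, and $N/N_0=\bigoplus_nKI^n/KJ^n$
is the Sally module to be studied. The first lemma is a restatement of
\cite[Lemma 4.2]{jv}.

\begin{lemma}\label{cyclic}
We have $N=\bigcup_iN_i$. For $i\ge1$,
\[
N_i=N_{i-1}+Baz^i\quad\text{and}\quad\m az^i\subseteq N_{i-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{ab}, $(It)N_0\subseteq N_0+Baz$ and $\m az\subseteq N_0$. Multiply
by $z^{i-1}$ to get
\[
z^iN_0\subseteq(It)z^{i-1}N_0\subseteq N_{i-1}+Baz^i\subseteq N_i,
\qquad \m az^i\subseteq N_{i-1}.
\]
This proves the second assertion. It also shows that $\bigcup_iN_i$ is
stable under $It$. So it is an $\R$-submodule of $N$ containing $K$, and
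hence equals $N$.
\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{key}
For all $i\ge0$, $\Ass(N/N_i)\subseteq\{\m B\}$.
\end{proposition}

\begin{proof}
We use induction on $i$. Since $N/N_0\subseteq T/KB$, the case $i=0$ follows
from Lemma \ref{base} and \eqref{filt}. Let $i\ge1$. We may assume that
$N\ne N_{i-1}$, so that $\Ass(N/N_{i-1})=\{\m B\}$. Thus the support of
$N/N_{i-1}$ is $V(\m B)$, and all elements of $B\setminus\m B$ are regular
on this module.

Every associated prime of the quotient $N/N_i$ contains $\m B$. A prime
strictly containing $\m B$ contains an element $p$ whose image in $P$ is
irreducible. It is therefore enough to show that every such $p$ is regular
on $N/N_i$. As $P$ is a unique factorization domain, $\p=\m B+pB$ is a prime
ideal. Let $u\in N$ with $pu\in N_i$. By Lemma \ref{cyclic} there is $g\in B$
with
\[
pu\equiv g\,az^i\pmod{N_{i-1}}.
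\]

\noindent\emph{Claim:} $g\in\p$.

Suppose not. Then the submodule $W=(N_{i-1}+\p N)_\p$ of $N_\p$ contains
$az^i$, and hence contains $(N_i)_\p$. Since $zN_{i-1}\subseteq N_i$ and
$zN\subseteq N$, it follows that $zW\subseteq W$. So $W$ contains
$z^j(N_0)_\p$ for all $j\ge0$, and $W=N_\p$ by Lemma \ref{cyclic}. By
Nakayama's lemma, $(N/N_{i-1})_\p=0$. This is impossible, since
$\p\in V(\m B)$, and the claim is proved.

\smallskip
Write $g\equiv ph\pmod{\m B}$ with $h\in B$. Since $\m az^i\subseteq
N_{i-1}$, we get $p(u-haz^i)\in N_{i-1}$. But $p$ is regular on $N/N_{i-1}$.
Hence $u-haz^i\in N_{i-1}$, and so $u\in N_i$.
\end{proof}

\begin{corollary}\label{sally}
For $i\ge1$, the module $N_i/N_{i-1}$ is zero or isomorphic to $P(-i)$. In
particular, $N/N_0$ is filtered by $P$.
\end{corollary}

\begin{proof}
By Lemma \ref{cyclic}, $N_i/N_{i-1}$ is a $P$-module generated by one
element of degree $i$. It is contained in $N/N_{i-1}$, so it is torsion-free
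over $P$ by Proposition \ref{key}.
\end{proof}

\section{Depth of fiber cones and Hilbert series}

We can now prove the theorem.

\begin{theorem}\label{main}
Let $(R,\m)$ be a Cohen--Macaulay local ring of dimension $d>0$ with
infinite residue field. Let $I\subseteq K$ be $\m$-primary ideals such that
$\lambda(KI/KJ)=1$ for a minimal reduction $J$ of $I$. Then
\[
\depth F_K(I)\ge\min\{d-1,\ \gamma(I)+1\}.
\]
In particular, if $I$ has almost minimal multiplicity and
$\gamma(I)\ge d-2$, then $\depth F(I)\ge d-1$.
\end{theorem}

\begin{proof}
Since $F_K(I)=\R/N$, there are exact sequences
\begin{gather}
0\longrightarrow N/N_0\longrightarrow T/N_0\longrightarrow T/N
\longrightarrow0,\label{first}\\
0\longrightarrow F_K(I)\longrightarrow T/N\longrightarrow T/\R
\longrightarrow0.\label{second}
\end{gather}
The modules $N/N_0$ and $T/N_0$ are filtered by $P$, by Corollary
\ref{sally} and Lemma \ref{base}. By \eqref{filt} both have grade at least
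$d$, so \eqref{quot} gives $\grade T/N\ge d-1$. By Lemma \ref{base} and
\eqref{filt}, $\grade T/\R\ge\gamma(I)$. Now apply \eqref{sub} to
\eqref{second}. The last assertion is the case $K=\m$.
\end{proof}

\begin{remark}
The residue field was assumed infinite only so that $J$ is generated by $d$
elements. For such a reduction,
$\lambda(\m I/\m J)=e_0(I)+d-\lambda(R/I)-\mu(I)$, where $e_0$ is the
multiplicity and $\mu$ is the minimal number of generators. Over an arbitrary
residue field, almost minimal multiplicity is thus expressed by
$\mu(I)=e_0(I)-\lambda(R/I)+d-1$. This equality, $\gamma(I)$ and
$\depth F(I)$ are unchanged on passing to $R[X]_{\m[X]}$, so the last
assertion of the theorem holds over any residue field.
\end{remark}

We close with two consequences. The first is the theorem of Rossi \cite{r};
for $I=\m$ it is Sally's conjecture \cite{rv,w}.

\begin{corollary}
If $\lambda(I^2/JI)=1$, then $\gamma(I)\ge d-1$.
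\end{corollary}

\begin{proof}
For $K=I$, Theorem \ref{main} reads $\gamma(I)\ge\min\{d-1,\gamma(I)+1\}$.
\end{proof}

The second is the formula of \cite[Proposition 5.2]{jv}, which is stated
there under the additional hypothesis $\gamma(I)\ge d-1$. See also
\cite{d,rvbook} for related formulas.

\begin{corollary}
Suppose that $\lambda(KI/KJ)=1$, and let $s=\min\{n\mid KI^{n+1}=KJI^n\}$.
Then
\[
\sum_{n\ge0}\lambda(R/KI^n)\,y^n=
\frac{\lambda(R/K)+\bigl(e_0(I)-1-\lambda(R/K)\bigr)y+y^{s+1}}{(1-y)^{d+1}}.
\]
\end{corollary}

\begin{proof}
The proof of Lemma \ref{cyclic} shows that $(It)N_{i-1}\subseteq N_i$. Hence
$N_i$ is the $B$-submodule of $N$ generated by the components of degree at
most $i$. So $N_i\ne N_{i-1}$ exactly when $KI^i\ne KJI^{i-1}$, that is, for
$1\le i\le s$. By Corollary \ref{sally}, the Hilbert series of $N/N_0$ is
$(y+\cdots+y^s)/(1-y)^d$. As $\lambda(R/J)=e_0(I)$, the proof of Lemma
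\ref{base} shows that the Hilbert series of $T/N_0$ is
\[
\frac{\lambda(R/K)}{(1-y)^d}+\frac{e_0(I)\,y}{(1-y)^{d+1}}.
\]
By \eqref{first}, the required series is the difference of these two.
\end{proof}

\end{document}
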